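\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}

\title[The fundamental gap in variable negative curvature]{The Fundamental Gap of Horo-convex Domains in Variable Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the universal cover of any closed negatively curved manifold, the fundamental gap of a horo-convex domain of large diameter $D$ has order exactly $D^{-3}$. In an arbitrary Hadamard manifold with pinched negative curvature the gap is at least $3\pi^2D^{-2}e^{-CD}$, and there the exponential factor cannot be avoided. We also show that the first eigenfunction of a large horo-convex domain in such a cover is never log-concave unless the cover is a symmetric space.
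\end{abstract}

\maketitle

\section{Introduction}
\label{sec-int}
Let $\Omega$ be a bounded domain in a complete noncompact Riemannian manifold $X^n$, $n\geq2$. The Dirichlet problem
\[\Delta\psi+\mu\psi=0,\qquad \psi\in H^1_0(\Omega),\]
has eigenvalues $\mu_1<\mu_2\leq\mu_3\leq\cdots$, and all of them lie above the bottom $\mu_0$ of the $L^2$ spectrum of $X$. We write $v>0$ for the first eigenfunction with $\int v^2=1$. Our subject is the fundamental gap $\mu_2-\mu_1$ when $X$ is negatively curved.

Lower bounds for the gap traditionally come from log-concavity. Brascamp-Lieb \cite{BL76} showed that $v$ is log-concave for convex domains in $\mathbb R^n$, and Singer-Wong-Yau-Yau \cite{SWYY85} deduced a gap estimate in terms of the diameter $D$. The sharp bound $3\pi^2/D^2$ is due to Andrews-Clutterbuck \cite{AC11}; see \cite{SWW19} for the sphere. In negative curvature, convexity is too weak a hypothesis. For convex domains in hyperbolic space, log-concavity can fail \cite{Shih89} and the gap can be arbitrarily small at any fixed diameter \cite{BCNSWW}. Khan-Nguyen \cite{KN} found the same collapse of the gap in variable negative curvature.

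Nguyen-Stancu-Wei \cite{NSW22} therefore turned to horo-convex domains in $\mathbb H^n$, and proved that $\mu_2-\mu_1\leq C(n)D^{-3}$ for large $D$. The first lower bounds were given in \cite{KST,KT}. Wei-Xiao \cite{WX} proved that $v$ is super log-concave when $D$ is small, and obtained $\mu_2-\mu_1\geq\pi^2D^{-2}e^{-c(n)D}$ in that range. Log-concavity for all $D$ was then established by Dai-Ennis-Nguyen-Wei \cite{DENW2} for $n=2$ and by Zhang-Zhou \cite{ZZ} for all $n$. The matching lower bound $c(n)D^{-3}$ for large $D$ was proved independently in \cite{DENW1} and \cite{Park}.

Wei-Xiao regard $\mathbb H^n$ as a model case for manifolds with negative curvature. However, the arguments just mentioned rest on special features of the model, such as conformal flatness, separation of variables, or the form of the curvature tensor. We treat the general case. Recall that a Hadamard manifold is complete, simply connected and has sectional curvature $K\leq0$.

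\begin{definition}
\label{def-horo}
A bounded domain $\Omega$ in a Hadamard manifold is \textbf{horo-convex} if for each $q\in\partial\Omega$ there is a Busemann function $b_q$ with $b_q(q)=0$ and $b_q<0$ in $\Omega$.
\end{definition}

No smoothness of $\partial\Omega$ is assumed. Geodesic balls are horo-convex. Our main theorem is the following.

\begin{theorem}
\label{thm1}
Let $X$ be the universal cover of a closed manifold with negative sectional curvature. There are constants $c,C>0$, depending only on $X$, such that every horo-convex domain $\Omega\subset X$ with diameter $D$ satisfies
\[\mu_2-\mu_1\geq\frac{c}{D^2(1+D)},\qquad\text{and}\qquad\mu_2-\mu_1\leq\frac{C}{D^3}\quad\text{if }D\geq1.\]
\end{theorem}

As far as we know, this is new whenever the curvature is not constant, including the case of complex hyperbolic space. For large $D$ it follows from a more general statement, which needs no assumption on the curvature and describes exponentially many eigenvalues.

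\begin{theorem}
\label{thm2}
Let $X$ be a connected normal Riemannian cover of a closed manifold, whose deck group $\Gamma$ is non-elementary and Gromov hyperbolic. Given $w\geq0$, there are $c,C,R_0>0$ with the following property. If $R\geq R_0$ and $\Omega$ is a domain with $B(p,R)\subset\Omega\subset B(p,R+w)$ for some $p\in X$, then
\[\frac{c}{R^2}\leq\mu_1-\mu_0\leq\frac{C}{R^2},\qquad\text{and}\qquad
c\,\frac{\log j}{R^3}\leq\mu_j-\mu_1\leq C\,\frac{\log j}{R^3}\quad\text{for }2\leq j\leq e^{cR}.\]
\end{theorem}

The exponent $3$ is thus dictated by the group alone. For instance, it is the same for all metrics on a closed surface of genus at least two. In $\mathbb H^n$, the factor $\log j$ is consistent with the logarithmic angular operator found in \cite{DENW1,Park}.

Without a group action, we extend the gap estimate of \cite{WX} to all diameters and to pinched curvature, with the sharp Euclidean constant.

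\begin{theorem}
\label{thm3}
Let $X^n$ be a Hadamard manifold with $-\kappa^2\leq K\leq-1$. There is $C=C(n,\kappa)$ such that every horo-convex domain $\Omega\subset X$ with diameter $D$ satisfies
\[\mu_2-\mu_1\geq\frac{3\pi^2}{D^2}\,e^{-CD}.\]
\end{theorem}

Proposition \ref{pro-ex} shows that for every $\kappa>1$ the exponential decay in Theorem \ref{thm3} does occur, and that Theorem \ref{thm1} is false if the compact quotient is replaced by a pinching assumption. Our last result explains why Theorem \ref{thm1} cannot be obtained from log-concavity.

\begin{theorem}
\label{thm4}
Let $X$ be as in Theorem \ref{thm1}. Then $X$ contains horo-convex domains of arbitrarily large diameter with log-concave first eigenfunction if and only if $X$ is a rank one symmetric space.
\end{theorem}

The key to Theorem \ref{thm2} is that enlarging the radius $R$ of a ball by one lowers its first eigenvalue by at least $cR^{-3}$. A function that is small near the center of $\Omega$ can be cut, at little cost, into pieces supported in smaller balls, so its energy exceeds $\mu_1$ by a multiple of $R^{-3}$. Near the center we use a Poincar\'e inequality instead. The estimate for balls comes from two facts. One is the convolution inequality of Haagerup \cite{Haa79}, extended to hyperbolic groups in \cite{Jol90,dlH88}. The other is that the Green function at $\mu_0$ has $L^2$ norm of order one on every sphere. This is known for random walks \cite{GL13,Gou14} and for negatively curved manifolds \cite{LL21}, where the lower bound is derived from Ancona's inequalities. We give a direct proof that covers our setting.

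Section \ref{sec-ball} contains the estimates and the examples for balls. Section \ref{sec-loc} develops the cutting procedure. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Section \ref{sec-main}, and Theorem \ref{thm4} in Section \ref{sec-log}.

\section{The first eigenvalue for balls}
\label{sec-ball}
\subsection{Set up}
\label{sub-set}
Let $X$ and $\Gamma$ be as in Theorem \ref{thm2}. The letters $c,C$ denote positive constants that depend only on the covering, and $\asymp$ means equality up to such factors. After scaling, we may assume that $X/\Gamma$ has diameter at most $1/8$. Fix $o\in X$ and write
\[r=d(o,\cdot),\qquad B_R=B(o,R),\qquad\lambda(R)=\mu_1(B_R).\]
Then $\lambda(R)>\mu_0$, and $\lambda(R)$ decreases to $\mu_0$. We identify $\ga\in\Gamma$ with the point $\ga o$, and put
\[|\ga|=r(\ga o),\qquad A_k=\{\ga\in\Gamma:k\leq|\ga|<k+1\},\quad k=0,1,\dots.\]
Each point with $r=k+\frac12$ is within $1/8$ of $A_k$. In particular, $A_k$ is not empty.

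We refer to \cite{GH90} for standard facts about hyperbolic groups. The group $\Gamma$ has exponential growth, and there is $\delta>0$ such that the Gromov product $(x|y)=\frac12(r(x)+r(y)-d(x,y))$ satisfies
\be\label{hyp}
(x|z)\geq\min\{(x|y),(y|z)\}-\delta,\qquad x,y,z\in X.
\ee
It follows that for all $x\in X$ and $t\in\mathbb R$,
\be\label{count}
\#\{\al\in\Gamma:|\al|\leq t+L,\ (\al|x)\geq t-L\}\leq C(L),
\ee
because this set has diameter at most $4L+2\delta$.

The next two lemmas are known for word metrics; see \cite[Section 2]{Gou14} and \cite{Jol90,dlH88}. We include the proofs for the metric used here.

\begin{lemma}
\label{lem-cat}
There is a finite set $F\subset\Gamma$ such that for all $\al,\beta\in\Gamma$, some $s\in F$ satisfies $|\al s\beta|\geq|\al|+|\beta|+1$. Moreover, for all $k,l\geq0$ there is an at most $C$-to-one map
\[A_k\times A_l\to A_{k+l},\qquad(\al,\beta)\mapsto\al\star\beta=\al s\beta s',\]
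where $s,s'$ depend on $\al,\beta$ and $|s|,|s'|\leq C$.
\end{lemma}
\begin{proof}
Take three elements of infinite order with pairwise disjoint fixed point sets at infinity, and let $F=\{s_1,s_2,s_3\}$ consist of their $N$-th powers. For $i\neq j$ we have $(s_i|s_j)\leq L-\delta$ and $(s_i^{-1}|s_j^{-1})\leq L-\delta$, with $L$ independent of $N$. Choose $N$ so that $|s_i|\geq4L+2\delta+1$ for each $i$.

By \eqref{hyp}, each of the inequalities $(\al^{-1}|s)\leq L$ and $(s^{-1}|\beta)\leq L$ fails for at most one $s\in F$. Choose $s$ satisfying both. Then $(s^{-1}|(\al s)^{-1})=|s|-(\al^{-1}|s)>L+\delta$, so \eqref{hyp} forces $((\al s)^{-1}|\beta)\leq L+\delta$. Hence
\[|\al s\beta|\geq|\al s|+|\beta|-2L-2\delta\geq|\al|+|\beta|+|s|-4L-2\delta\geq|\al|+|\beta|+1.\]

For $\al\in A_k$ and $\beta\in A_l$, take the point with $r=k+l+\frac12$ on a minimizing geodesic from $o$ to $\al s\beta$, and let $\al\star\beta\in A_{k+l}$ be within $1/8$ of it. This element has the required form, and $(\al|\al\star\beta)\geq k-C$. By \eqref{count}, it determines $\al$, and therefore $\beta$, up to $C$ choices.
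\end{proof}

For nonnegative functions $u,u'$ on $\Gamma$, let $(u*u')(\ga)=\sum_\al u(\al)u'(\al^{-1}\ga)$. We write $\|u\|$ and $\|u\|_{A_k}$ for the norms in $\ell^2(\Gamma)$ and $\ell^2(A_k)$, and $\|u\|_*$ for the norm of the operator $u'\mapsto u*u'$ on $\ell^2(\Gamma)$. The norm $\|\cdot\|_*$ is monotone and submultiplicative. If $u(\ga^{-1})=u(\ga)$ for all $\ga$, it is also the norm of $u'\mapsto u'*u$.

\begin{lemma}
\label{lem-rd}
If $u$ is supported in $A_k$, then
\[\|u*u'\|_{A_l}\leq C\|u\|\sum_{|k-l|-1\leq m\leq k+l+1}\|u'\|_{A_m}.\]
In particular, $\|u\|_*\leq C(k+1)\|u\|$.
\end{lemma}
\begin{proof}
By the triangle inequality, only the indicated $m$ contribute. So suppose that $u'$ is supported in $A_m$, let $u''\geq0$ be supported in $A_l$, and put $t=(k+l-m)/2$. Given $\al\in A_k$ and $\beta\in A_l$ with $\al^{-1}\beta\in A_m$, choose $\zeta\in\Gamma$ within distance $C$ of all three sides of a geodesic triangle with vertices $o,\al,\beta$. Write $\al=\zeta\al'$ and $\beta=\zeta\beta'$. Up to bounded errors, $|\zeta|,|\al'|,|\beta'|$ equal $t,k-t,l-t$. Summing over all triples with such lengths, we get
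\[\sum_\beta(u*u')(\beta)u''(\beta)\leq\sum_{\zeta,\al',\beta'}u(\zeta\al')\,u'(\al'^{-1}\beta')\,u''(\zeta\beta').\]
The right side is the trace of a product of three matrices, so it is at most the product of their Hilbert-Schmidt norms. By \eqref{count}, an element of $A_k$ has at most $C$ factorizations $\zeta\al'$ with these lengths, and the same holds for the other two matrices. The product is therefore at most $C\|u\|\|u'\|\|u''\|$. The last assertion follows from the Cauchy-Schwarz inequality, since $|m-l|\leq k+1$.
\end{proof}

We also record some analytic facts. Let $Q_\mu(\psi)=\int(|\nabla\psi|^2-\mu\psi^2)$ and $Q=Q_{\mu_0}$, and use the same symbols for the bilinear forms. If $h$ is smooth and $\eta$ is Lipschitz with compact support, then
\be\label{gs}
Q_\mu(\eta h)=\int h^2|\nabla\eta|^2-\int\eta^2h(\Delta h+\mu h).
\ee
This also holds for any Lipschitz $\eta$ if $h$ is a Dirichlet eigenfunction. If $h>0$ and $\Delta h+\mu h\leq0$ in a domain $U$, then by approximation
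\be\label{gs2}
\int_Uh^2|\nabla(\psi/h)|^2\leq Q_\mu(\psi),\qquad\psi\in H^1_0(U).
\ee
Both formulas are valid on any manifold. Since $X$ has bounded geometry, the Harnack inequality and the Neumann Poincar\'e inequality \cite{Bus82} hold uniformly on balls of any fixed radius. So does the local estimate for subsolutions, which follows from the Caccioppoli, Sobolev and H\"older inequalities: if $0\leq u\in H^1(X)$ and $-\Delta u\leq\lambda(1)u+|f|$ weakly, then
\be\label{local}
\int_{B(x,1)}u^2\leq C\Big(\int_{B(x,2)}u\Big)^2+C\int_{B(x,2)}f^2.
\ee

\subsection{The Green function}
\label{sub-green}
Choose $0\leq\theta\in C_c^\infty(B_{1/4})$ such that the functions $\theta_\ga=\theta\circ\ga^{-1}$ sum to one. For a function or measure $\nu$ on $X$, define $\hat\nu(\ga)=\int\theta_\ga\,d\nu$. For $\mu_0-1\leq\mu<\mu_0$ put
\[h_\mu=(-\Delta-\mu)^{-1}\theta,\qquad G_\mu=\hat h_\mu.\]
The function $h_\mu\in H^1(X)$ is smooth, positive and increasing in $\mu$. The resolvent is self-adjoint and commutes with $\Gamma$, so $\int\theta_\beta(-\Delta-\mu)^{-1}\theta_\al=G_\mu(\al^{-1}\beta)=G_\mu(\beta^{-1}\al)$. Moreover, $\Delta h_\mu+(\mu+\theta/h_\mu)h_\mu=0$, where $\theta/h_\mu\leq\theta/h_{\mu_0-1}\leq C$. The Harnack inequality thus gives, uniformly in $\mu$,
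\be\label{harnack}
C(L)^{-1}G_\mu(\ga)\leq h_\mu(x)\leq C(L)G_\mu(\ga)\qquad\text{if }d(x,\ga)\leq L.
\ee
Let $G=G_{\mu_0}$ be the limit of $G_\mu$ as $\mu\uparrow\mu_0$, and set $a_k=\|G\|^2_{A_k}$. We bound $a_k$ from above by the supermultiplicativity argument of Gou\"ezel \cite{Gou14}.

\begin{lemma}
\label{lem-upper}
The function $G$ is finite, and
\[G(\al\beta)\geq c\,G(\al)G(\beta),\qquad a_{k+l}\geq c\,a_ka_l,\qquad a_k\leq C.\]
\end{lemma}
\begin{proof}
Fix $\mu<\mu_0$ and write $h=h_\mu$ and $\tilde G=G_\mu/G_\mu(o)$. By \eqref{harnack}, we have $th\leq h\circ\al$ on $\supp\theta$ with $t=c\,\tilde G(\al)$. The function $u=(th-h\circ\al)_+$ then satisfies $Q_\mu(u)=\int(t\theta-\theta\circ\al)u\leq0$, so $u=0$. Integrating $th\leq h\circ\al$ against $\theta_\beta$ gives $\tilde G(\al\beta)\geq c\,\tilde G(\al)\tilde G(\beta)$.

By \eqref{harnack}, $\tilde G$ is bounded below on bounded sets. Lemma \ref{lem-cat} therefore shows that $\tilde a_k=\|\tilde G\|_{A_k}^2$ satisfies $c\tilde a_{k+l}\geq(c\tilde a_k)(c\tilde a_l)$. This sequence is bounded, because $h\in L^2(X)$. Hence $c\tilde a_k\leq1$ for all $k$.

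It remains to bound $G_\mu(o)$ independently of $\mu$. Since $\#A_k$ is unbounded and $\tilde a_k\leq C$, there is $k$, independent of $\mu$, such that $\tilde G(\al)\leq\frac12$ for some $\al\in A_k$. The probability densities $\theta h/G_\mu(o)$ and $\theta_\al h/G_\mu(\al)$ are bounded by $C$ and supported in $B_{k+2}$. The averages of $q=(h\circ\al^{-1})/h$ against them are $\tilde G(\al)\leq\frac12$ and $1/\tilde G(\al)\geq2$. So $\int_{B_{k+2}}|\nabla q|^2\geq c$ by the Poincar\'e inequality. Now \eqref{gs2} and \eqref{harnack} give
\[G_\mu(o)=Q_\mu(h\circ\al^{-1})\geq\int_{B_{k+2}}h^2|\nabla q|^2\geq c\,G_\mu(o)^2.\]
Thus $G_\mu(o)\asymp1$, and we may let $\mu\uparrow\mu_0$.
\end{proof}

Together with Lemma \ref{lem-rd}, this gives
\be\label{conv}
\|u*G\|_{A_l}\leq C(l+1)\sum_k\|u\|_{A_k}\qquad\text{for all }u\geq0.
\ee
The next lemma transfers Dirichlet problems to the group.

\begin{lemma}
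\label{lem-flux}
Let $\Omega$ be a bounded domain, and let $\psi\in H^1_0(\Omega)$ solve $-\Delta\psi-\mu_0\psi=f\in L^2(\Omega)$. Extend $\psi$ and $f$ by zero. Then $\sigma=|f|+(\Delta+\mu_0)|\psi|$ is a nonnegative measure on $X$, which is supported in $\partial\Omega$ if $\psi,f\geq0$. For $\mu_0-1\leq\mu\leq\mu_0$,
\be\label{rep}
\widehat{|\psi|}+\hat\sigma*G_\mu\asymp\big(\widehat{|f|}+(\mu_0-\mu)\widehat{|\psi|}\big)*G_\mu.
\ee
Moreover, the function $\omega=\sum_\ga\hat\sigma(\ga)\theta_\ga$ satisfies
\be\label{gain}
Q(|\psi|,\omega)=\int|f|\omega-\|\hat\sigma\|^2,\qquad\|\omega\|_{H^1}\leq C\|\hat\sigma\|.
\ee
\end{lemma}
\begin{proof}
Let $0\leq\eta\in C^\infty_c(X)$ and $S_t=\max\{-1,\min\{1,\psi/t\}\}$. Testing the equation with $\eta S_t\in H_0^1(\Omega)$ and dropping a nonnegative term gives $\int S_t\langle\nabla\psi,\nabla\eta\rangle\leq\int(\mu_0|\psi|+|f|)\eta$. Letting $t\downarrow0$, we obtain $\sigma\geq0$. The claim about the support is clear.

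For $\mu<\mu_0$, pair $\sigma$ with $H=h_\mu\circ\ga^{-1}$. Since $(\Delta+\mu_0)H=(\mu_0-\mu)H-\theta_\ga$, we get
\[\widehat{|\psi|}(\ga)+\int H\,d\sigma=\int H\big(|f|+(\mu_0-\mu)|\psi|\big).\]
By \eqref{harnack}, $\int H\,d\nu=\sum_\al\int\theta_\al H\,d\nu\asymp(\hat\nu*G_\mu)(\ga)$ for every measure $\nu\geq0$. This proves \eqref{rep} for $\mu<\mu_0$, and the case $\mu=\mu_0$ follows in the limit. Pairing $\sigma$ with $\omega$ gives the identity in \eqref{gain}. The bound on $\omega$ holds because the supports of the $\theta_\ga$ have bounded overlap.
\end{proof}

\begin{lemma}
\label{lem-lower}
We have $a_k\geq c$ for all $k$.
\end{lemma}
\begin{proof}
For $\mu<\mu_0$ the resolvent is bounded on $L^2(X)$, so $\|G_\mu\|_*<\infty$. On the other hand, \eqref{rep} shows that the first eigenfunction of $B_R$ satisfies $\hat v\leq C(\lambda(R)-\mu)\,\hat v*G_\mu$. Taking norms and letting $R\to\infty$, we get
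\be\label{blow}
\|G_\mu\|_*\geq c/(\mu_0-\mu).
\ee

For $k\geq2$ define
\[J_k=\max_{\psi\in H^1_0(B_k)}\Big(2\int\theta\psi-Q(\psi)\Big).\]
Since $\lambda(k)>\mu_0$, the maximum is attained by a function $\psi\geq0$ with $-\Delta\psi-\mu_0\psi=\theta$ in $B_k$. Let $\sigma$ and $\omega$ be given by Lemma \ref{lem-flux}. We first bound $\hat\sigma$ from below, in the manner of the Simon-Lieb inequality from statistical mechanics \cite{Sim80}. By \eqref{rep} we have $c\,G_\mu\leq\hat\psi+\hat\sigma*G_\mu$, and so
\[c\|G_\mu\|_*\leq\|\hat\psi\|_*+\|\hat\sigma\|_*\|G_\mu\|_*.\]
Divide by $\|G_\mu\|_*$ and let $\mu\uparrow\mu_0$. By \eqref{blow}, $\|\hat\sigma\|_*\geq c$. Since $\hat\sigma$ is supported in $A_{k-1}\cup A_k$, Lemma \ref{lem-rd} gives $\|\hat\sigma\|\geq c/k$.

Now use $\psi+t\omega\in H_0^1(B_{k+1})$ as a competitor. For a small fixed $t>0$, \eqref{gain} yields
\[J_{k+1}\geq J_k+2t\|\hat\sigma\|^2-t^2Q(\omega)\geq J_k+c/k^2.\]
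Also $J_k\leq G(o)$ for every $k$, because $2\int\theta\psi-Q_\mu(\psi)=G_\mu(o)-Q_\mu(\psi-h_\mu)\leq G(o)$ for all $\mu<\mu_0$. Summing the increments, we obtain
\be\label{tail}
G(o)-J_k\geq c/k.
\ee

Next we bound $G(o)-J_k$ from above. We have $a_{j-1}\leq Ca_j$ by Lemma \ref{lem-upper}. We also have $a_{j+1}\leq Ca_j$ by \eqref{harnack}, since every element of $A_{j+1}$ is within distance $2$ of $A_j$. Hence
\be\label{shellG}
\int_{\{j\leq r\leq j+1\}}h_\mu^2\leq C(a_{j-1}+a_j+a_{j+1})\leq Ca_j,\qquad j\geq1.
\ee
Put $Z=\sum_{j=1}^{k-1}1/a_j$. Let $\eta$ be the function of $r$ that equals $1$ on $[0,1]$, has slope $-1/(Za_j)$ on $[j,j+1]$ for $1\leq j\leq k-1$, and vanishes for $r\geq k$. By \eqref{gs} and \eqref{shellG},
\[J_k\geq2\int\theta\eta h_\mu-Q_\mu(\eta h_\mu)=G_\mu(o)-\int h_\mu^2|\nabla\eta|^2\geq G_\mu(o)-C/Z.\]
Letting $\mu\uparrow\mu_0$ and comparing with \eqref{tail}, we find $Z\leq Ck$. So $1/a_j+1/a_{k-j}\leq C$ for some $1\leq j\leq k-1$, and then $a_k\geq c\,a_ja_{k-j}\geq c$. Finally, $a_0$ and $a_1$ are positive.
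\end{proof}

\subsection{Dependence on the radius}
\label{sub-radius}
We can now prove the key estimate.

\begin{proposition}
\label{pro-key}
For all $R\geq1$,
\[\lambda(R)-\lambda(R+1)\geq cR^{-3}\qquad\text{and}\qquad\lambda(R)-\mu_0\asymp R^{-2}.\]
\end{proposition}
\begin{proof}
Write $\lambda=\lambda(R)$. Apply Lemma \ref{lem-flux} to the first eigenfunction $v$ of $B_R$, with $f=(\lambda-\mu_0)v$. By \eqref{rep}, the function $U=\hat f*G$ satisfies
\be\label{U}
U\asymp\hat v+\hat\sigma*G.
\ee
Lemma \ref{lem-upper} implies $U(\al\beta)\geq c\,U(\al)G(\beta)$. Let $N=\lceil R\rceil+1$. For $k\leq N$, Lemmas \ref{lem-cat} and \ref{lem-lower} give
\[\|U\|^2_{A_N}\geq c\sum_{\al\in A_k}\sum_{\beta\in A_{N-k}}U(\al\star\beta)^2\geq c\,a_{N-k}\|U\|^2_{A_k}\geq c\|\hat v\|^2_{A_k}.\]
Now $\hat v$ vanishes on $A_k$ for $k\geq N$, and $\|\hat v\|\geq c$ by \eqref{local}. Summing over $k$, we get $\|U\|_{A_N}^2\geq c/R$. On the other hand, $\hat\sigma$ is supported in at most two of the sets $A_k$. So \eqref{U} and \eqref{conv} give $\|U\|_{A_N}\leq C\|\hat\sigma*G\|_{A_N}\leq CR\|\hat\sigma\|$. Therefore
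\[\|\hat\sigma\|^2\geq cR^{-3}.\]

We have $Q_\lambda(v)=0$, and $Q_\lambda(v,\omega)=-\|\hat\sigma\|^2$ by \eqref{gain}. For a small fixed $t>0$, the test function $v+t\omega\in H^1_0(B_{R+1})$ shows that
\[\lambda-\lambda(R+1)\geq\frac{-Q_\lambda(v+t\omega)}{\int(v+t\omega)^2}\geq\frac{c\|\hat\sigma\|^2}{1+\|\hat\sigma\|^2}\geq cR^{-3}.\]
Adding these inequalities for $R,R+1,\dots$ gives $\lambda(R)-\mu_0\geq cR^{-2}$.

For the opposite bound we may assume that $R$ is large. Let $\eta=\min\{r-1,R-r\}_+$. By \eqref{gs} and \eqref{shellG}, $Q(\eta h_\mu)\leq Q_\mu(\eta h_\mu)\leq CR$. By \eqref{harnack} and Lemma \ref{lem-lower}, $\int\eta^2h_\mu^2\geq cR^3$ for $\mu$ close to $\mu_0$. Hence $\lambda(R)-\mu_0\leq CR^{-2}$.
\end{proof}

\subsection{Balls with very small gap}
\label{sub-ex}
The following examples show what happens without a group action. In this subsection, constants depend only on $n$ and $\kappa$.

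\begin{proposition}
\label{pro-ex}
Let $\kappa>1$. For every large $D$ there is a Hadamard manifold with $-\kappa^2\leq K\leq-1$ that contains a ball of diameter $D$ with $\mu_2-\mu_1\leq e^{-cD}$. There is also a single such manifold that contains balls of diameters $D_i\to\infty$ with $\mu_2-\mu_1\leq e^{-cD_i/\log D_i}$.
\end{proposition}
\begin{proof}
Let $q:[0,\infty)\to[1,\kappa]$ be smooth, nonincreasing and constant near $0$. Solve $f''=q^2f$ with $f(0)=0$ and $f'(0)=1$, and give $\mathbb R^n$ the metric $dr^2+f^2dz^2$, where $dz^2$ is the round metric of $\mathbb S^{n-1}$. Since $(f'^2)'=q^2(f^2)'$, the curvatures $-f''/f$ and $(1-f'^2)/f^2$ lie in $[-\kappa^2,-1]$.

Suppose that $q\equiv q_0$ on $[2L,4L]$ and $q(L)=q_0+\tau$, with $\tau L^2$ large. We claim that
\be\label{ex}
\mu_2(B_{4L})-\mu_1(B_{4L})\leq Ce^{-c\sqrt\tau L}.
\ee
Put $m=(n-1)/2$. In $B_L$ we have $\Delta r\geq2m(q_0+\tau)$, so $\mu_1(B_L)\geq m^2(q_0+\tau)^2\geq m^2q_0^2+\tau/2$. On $[3L,4L]$, the Riccati equation for $f'/f$ gives $f'/f=q_0+O(e^{-2L})$, and hence $(f^m)''/f^m=m^2q_0^2+O(e^{-2L})$. The test function $f^{-m}\sin(\pi r/L)$ on this annulus shows that
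\[\mu_1(B_{4L})\leq m^2q_0^2+CL^{-2}\leq\mu_1(B_L)-\tau/4.\]
Let $v$ be the first eigenfunction of $B_{4L}$, and let $\eta=\sinh\big(\sqrt{\tau/8}\,(L-r)_+\big)$. By \eqref{gs},
\[\frac\tau4\int\eta^2v^2\leq\int|\nabla\eta|^2v^2\leq\frac\tau8\Big(1+\int\eta^2v^2\Big).\]
So $\int\eta^2v^2\leq1$, and $\int_{B_{L/2}}v^2\leq Ce^{-c\sqrt\tau L}$. Let $\chi=\min\{r,1\}z_1$, where $z_1$ is a coordinate function on $\mathbb S^{n-1}$. Since $v$ is radial, $\chi v$ is orthogonal to $v$ and $\int\chi^2v^2\geq1/(2n)$. Also $|\nabla\chi|\leq Ce^{-r}$. By \eqref{gs} the gap is at most $C\int e^{-2r}v^2$, which proves \eqref{ex}.

For the first assertion, take $L=D/8$, $q_0=1$ and $\tau=\kappa-1$. For the second, take $q=1+(\kappa-1)/i$ on $[2\cdot4^i,4^{i+1}]$ for all $i\geq1$, and apply \eqref{ex} with $L=4^i$ and $\tau\geq(\kappa-1)/i^2$.
\end{proof}

\section{Localization}
\label{sec-loc}
We return to the setting of Subsection \ref{sub-set}. We first show that functions of low energy have little mass near $o$. Then we construct a partition of unity whose gradients decay exponentially away from $o$.

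\begin{lemma}
\label{lem-shell}
Let $\psi$ and $f$ be as in Lemma \ref{lem-flux}, with $\Omega\subset B_T$ and $T\geq1$. Then for all integers $l\geq0$,
\[\int_{\{l\leq r<l+1\}}\psi^2\leq C(l+1)^2\,T\int f^2.\]
\end{lemma}
\begin{proof}
The function $\widehat{|f|}$ is supported in at most $T+2$ of the sets $A_k$, and its norm is at most $C\|f\|_{L^2}$. So \eqref{rep} and \eqref{conv} give
\[\big\|\widehat{|\psi|}\big\|_{A_l}\leq C\big\|\widehat{|f|}*G\big\|_{A_l}\leq C(l+1)T^{1/2}\|f\|_{L^2}\]
for every $l$. Apply \eqref{local} to $u=|\psi|$ at the points of $A_{l-1}\cup A_l\cup A_{l+1}$ and sum.
\end{proof}

\begin{lemma}
\label{lem-part}
There are constants $\eps,L>0$ with the following property. For every integer $k\geq1$ there are Lipschitz functions $\chi_i$, $i\in\{0\}\cup A_k$, such that $\sum_i\chi_i^2=1$ and
\[W_k:=\sum_i|\nabla\chi_i|^2\leq Ce^{-\eps|r-k|}.\]
The function $\chi_0$ vanishes outside $B_{k+2}$, and for $\al\in A_k$ the function $\chi_\al$ vanishes outside the cone $V_\al=\{x:(x|\al)>k-L\}$.
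\end{lemma}
\begin{proof}
For small $\eps>0$, inequality \eqref{hyp} implies the chain inequality
\[e^{-\eps(x_0|x_m)}\leq2\sum_{i=1}^me^{-\eps(x_{i-1}|x_i)},\qquad x_0,\dots,x_m\in X,\]
which underlies the construction of visual metrics \cite[Chapter 7]{GH90}. Following Floyd \cite{Flo80}, let $d_\eps$ be the distance with length element $e^{-\eps r}ds$. Cut a path from $x$ to $y$ into arcs of length one and a last arc of length at most one. The chain inequality then gives
\be\label{floyd}
e^{-\eps(x|y)}\leq C\big(d_\eps(x,y)+e^{-\eps r(y)}\big).
\ee

The sets $Y_\al=\{y:(y|\al)\geq k\}$, $\al\in A_k$, lie in $\{r\geq k\}$ and cover $\{r\geq k+1\}$. Define
\[\tilde\chi_0=\min\{1,(k+2-r)_+\},\qquad\tilde\chi_\al=\big(1-e^{\eps k}d_\eps(\cdot,Y_\al)\big)_+.\]
Then $\sum\tilde\chi_i^2\geq1$ and $|\nabla\tilde\chi_\al|\leq e^{-\eps(r-k)}$. If $\tilde\chi_\al(x)>0$, then \eqref{floyd} provides $y\in Y_\al$ with $(x|y)\geq k-C$. By \eqref{hyp}, $x\in V_\al$ for a suitable $L$. The cones $V_\al$ lie in $\{r>k-L\}$, and they have bounded overlap by \eqref{count}. Hence $\sum|\nabla\tilde\chi_i|^2\leq Ce^{-\eps|r-k|}$. Put $\chi_i=\tilde\chi_i/(\sum\tilde\chi_j^2)^{1/2}$. Radial projection from the exterior of the unit ball to the unit sphere is $1$-Lipschitz, so $W_k\leq\sum|\nabla\tilde\chi_i|^2$.
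\end{proof}

We will use this partition through the IMS localization formula
\be\label{ims}
\sum_i\int|\nabla(\chi_i\psi)|^2=\int|\nabla\psi|^2+\int W_k\psi^2.
\ee
If $x\in V_\al\cap B_T$, then $d(x,\al)=r(x)+|\al|-2(x|\al)<T-k+2L+1$. Since $\al$ acts by an isometry,
\be\label{cone}
\mu_1(V_\al\cap B_T)\geq\lambda(T-k+2L+1),\qquad T\geq k+1.
\ee

\begin{lemma}
\label{lem-many}
There is $C_1>0$ such that for all sufficiently large $T$ and all $j\geq2$,
\[\lambda(T-1)\leq\lambda(T)+CT^{-3},\qquad\mu_j(B_{T+C_1\log j})\leq\lambda(T)+CT^{-3}.\]
\end{lemma}
\begin{proof}
Let $L_F=\max_{s\in F}|s|$, and fix an integer $k\geq2L+2+L_F+\delta$. By Lemma \ref{lem-shell} and Proposition \ref{pro-key}, the first eigenfunction $v$ of $B_T$ satisfies $\int W_kv^2\leq CT^{-3}$. By \eqref{ims}, some nonzero $\chi_iv$ has Rayleigh quotient at most $\lambda(T)+CT^{-3}$. For large $T$ this is less than $\lambda(k+2)$, so $i\neq0$. Thus
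\be\label{good}
\mu_1(V_\al\cap B_T)\leq\lambda(T)+CT^{-3}\qquad\text{for some }\al\in A_k.
\ee
Together with \eqref{cone}, this proves the first inequality.

For the second, we find $j$ disjoint translates of $V_\al$. Given $\zeta\in A_m$, choose $s\in F$ with $|\zeta s\al|\geq|\zeta|+|\al|$, and put $\ga_\zeta=\zeta s$. Then $(\ga_\zeta^{-1}|\al)\leq L_F$. If $x\in V_\al$, then $(x|\al)>L_F+\delta$, so \eqref{hyp} gives $(\ga_\zeta^{-1}|x)\leq L_F+\delta$. Therefore
\[(\ga_\zeta|\ga_\zeta x)=|\ga_\zeta|-(\ga_\zeta^{-1}|x)\geq m-C.\]
By \eqref{hyp} again, there is a constant $C_2$ such that $\ga_\zeta V_\al$ and $\ga_{\zeta'}V_\al$ are disjoint whenever $\zeta,\zeta'\in A_m$ and $d(\zeta,\zeta')>C_2$. Since $\Gamma$ has exponential growth, some $A_m$ with $m\leq C\log j$ contains $j$ elements at mutual distances greater than $C_2$. So $B_{T+C_1\log j}$ contains $j$ disjoint isometric copies of $V_\al\cap B_T$. The min-max principle and \eqref{good} complete the proof.
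\end{proof}

\section{The fundamental gap}
\label{sec-main}
\subsection{Domains close to balls}
\label{sub-close}
In this subsection we prove Theorem \ref{thm2}, and constants may also depend on $w$. After applying an element of $\Gamma$ and changing $R$ and $w$ by bounded amounts, we may assume that $p=o$. Then $\lambda(R+w)\leq\mu_1\leq\lambda(R)$, so $\mu_1-\mu_0\asymp R^{-2}$ by Proposition \ref{pro-key}.

\subsubsection{The upper bound}
If $j\leq e^{cR}$ with $c$ small, then $T=R-C_1\log j\geq R/2$. The second inequality of Lemma \ref{lem-many}, followed by repeated use of the first, gives
\[\mu_j\leq\mu_j(B_R)\leq\lambda(T)+CR^{-3}\leq\lambda(R+w)+C\,\frac{\log j}{R^3}\leq\mu_1+C\,\frac{\log j}{R^3}.\]

\subsubsection{The lower bound}
Put $\tau=\mu_j-\mu_1$. Since $\log j\leq R$, we may assume that $\tau\leq R^{-2}$. Let $\psi$ be any function in the span of the first $j$ eigenfunctions with $\int\psi^2=1$. Then $\|(\Delta+\mu_0)\psi\|_{L^2(\Omega)}\leq\mu_j-\mu_0\leq CR^{-2}$. For every $k\geq1$, Lemmas \ref{lem-shell} and \ref{lem-part} give
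\[\int W_k\psi^2\leq C\int_{B_{2k}}\psi^2+\frac{C}{R^3}\sum_{l\geq2k}e^{-\eps l/2}(l+1)^2\leq C\int_{B_{2k}}\psi^2+\frac C{R^3}.\]
Suppose that $2(w+2L+2)\leq k\leq R/4$. By \eqref{cone} and Proposition \ref{pro-key}, each nonzero $\chi_\al\psi$ has Rayleigh quotient at least
\[\lambda(R+w-k+2L+1)\geq\lambda(R)+ckR^{-3}\geq\mu_1+ckR^{-3}.\]
The same is true of $\chi_0\psi$, because $k+2\leq R-k$. Hence \eqref{ims} yields
\[\mu_1+ckR^{-3}\leq\mu_j+C\int_{B_{2k}}\psi^2+CR^{-3}.\]
None of these constants depends on $k$. So there is a constant $k_0$ such that
\be\label{main}
\tau+\int_{B_{2k}}\psi^2\geq ckR^{-3}\qquad\text{for all integers }k_0\leq k\leq R/4.
\ee

It remains to choose $\psi$ so that the integral in \eqref{main} is at most $C\tau$. By \eqref{gs2},
\be\label{energy}
\int_\Omega v^2|\nabla(\psi/v)|^2\leq Q_{\mu_1}(\psi)\leq\tau.
\ee
As $j\geq2$, we can choose $\psi$ with $\int_{B_{2k_0}}\psi/v=0$. The Harnack inequality for $v$, the Poincar\'e inequality on $B_{2k_0}$ and \eqref{energy} then give $\int_{B_{2k_0}}\psi^2\leq C\tau$. By \eqref{main},
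\be\label{gap}
\tau\geq cR^{-3}.
\ee

To obtain the factor $\log j$, fix $C_3$ such that $\#\{\ga:|\ga|\leq2k+1\}<e^{C_3k}$ for all $k\geq1$, and take $k=\lfloor C_3^{-1}\log j\rfloor$. If $k<k_0$, then $j$ is bounded and \eqref{gap} suffices. Otherwise $k_0\leq k\leq R/4$, provided that $j\leq e^{cR}$ with $c$ small. By counting dimensions, we can choose $\psi$ with $\int_{B(\ga,1)}\psi/v=0$ for all $\ga$ with $|\ga|\leq2k+1$. These unit balls cover $B_{2k}$ with bounded overlap, and their doubles lie in $\Omega$. The Harnack and Poincar\'e inequalities on each of them, together with \eqref{energy}, give $\int_{B_{2k}}\psi^2\leq C\tau$. By \eqref{main}, $\tau\geq ckR^{-3}\geq cR^{-3}\log j$. This proves Theorem \ref{thm2}.\qed

\subsection{Horo-convex domains}
\label{sub-horo}
Now let $(X,g)$ be any Hadamard manifold with $-\kappa^2\leq K\leq-1$, and let $\Omega\subset X$ be horo-convex with diameter $D$. In this subsection, constants depend only on $n$ and $\kappa$. A Busemann function $b$ is $C^2$ and satisfies $|\nabla b|=1$ and $\Hess b\geq g-db\otimes db$; see \cite{HIH77}. Thus
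\be\label{bus}
\Hess e^b\geq e^bg.
\ee

Put $b_\Omega=\sup_{q\in\partial\Omega}b_q$, with $b_q$ as in Definition \ref{def-horo}. This function is convex and $1$-Lipschitz, and it vanishes on $\partial\Omega$. Since $\sup_{B(x,t)}b_q=b_q(x)+t$, we have $b_q\leq-d(\cdot,\partial\Omega)$ in $\Omega$. It follows that
\[b_\Omega=-d(\cdot,\partial\Omega)\quad\text{in }\Omega.\]
The convex set $\{b_\Omega<0\}$ contains $\Omega$ and does not meet $\partial\Omega$, so it equals $\Omega$.

The next lemma is a version of the radius estimate of Borisenko-Miquel \cite{BM99}, which is also the starting point of \cite{NSW22,DENW1}.

\begin{lemma}
\label{lem-round}
Let $B(p,R)$ be a largest ball in $\Omega$. Then $\cosh d(p,x)<e^R$ for all $x\in\Omega$. In particular, $\Omega\subset B(p,R+\log2)$ and $R\geq\log\cosh(D/2)$.
\end{lemma}
\begin{proof}
Let $E(t)$ be the value of $e^{b_\Omega}$ at time $t$ along a unit speed geodesic from $p$. Then $E\geq E(0)=e^{-R}$. Apply \eqref{bus} to each $b_q$ and take the supremum. For $0<s<t$ this gives
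\[E(0)\leq E(s)\leq\frac{\sinh(t-s)E(0)+\sinh(s)E(t)}{\sinh t}.\]
Subtracting $E(0)$, dividing by $s$ and letting $s\to0$, we get $E(t)\geq e^{-R}\cosh t$. Since $e^{b_\Omega}<1$ in $\Omega$, the lemma follows.
\end{proof}

We prove Theorem \ref{thm3} separately for small and for large diameter.

\subsubsection{Small diameter}
We compare $\Omega$ with a Euclidean domain. The error is of order $D^2\mu_1$, and it is absorbed by the following lemma.

\begin{lemma}
\label{lem-euc}
Let $\Omega'\subset\mathbb R^n$ be a bounded convex domain, and let $a>0$. Suppose that $B(\frac{x+y}2,a|x-y|^2)\subset\Omega'$ for all $x,y\in\Omega'$. Then its eigenvalues satisfy $\mu_2'-\mu_1'\geq c(n)\,a^{1/2}(\mu_1')^{3/4}$.
\end{lemma}
\begin{proof}
Let $v$ be the first eigenfunction of $\Omega'$. By \cite{BL76}, the probability measure $v^2dx$ and its marginals are log-concave. Let $s_i^2$ be the variance of $x_i$. By \cite{Bob99}, the Poincar\'e constant of a log-concave probability measure is at most $C\sum s_i^2$. Applying this to the quotient of the first two eigenfunctions and using \eqref{gs2}, we get $\mu_2'-\mu_1'\geq c/\sum s_i^2$.

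Fix $i$, write $s=s_i$, and translate so that $x_i$ has median zero. The density of $x_i$ is at most $1/s$ by \cite[Lemma 5.5]{LV07}. So each of the sets $\{\pm x_i\geq s/4\}$ has measure at least $1/4$. By \eqref{gs} with a cutoff of slope $8/s$, the convex domains $\Omega^\pm=\Omega'\cap\{\pm x_i>s/8\}$ satisfy $\mu_1(\Omega^\pm)\leq\mu_1'+256s^{-2}$. By hypothesis,
\[\tfrac12\Omega^++\tfrac12\Omega^-+B(0,as^2/16)\subset\Omega'.\]
The functional $\mu_1^{-1/2}$ is homogeneous of degree one, and it is superadditive under Minkowski addition of convex domains \cite{BL76}. Therefore
\[(\mu_1')^{-1/2}\geq(\mu_1'+256s^{-2})^{-1/2}+cas^2\geq(\mu_1')^{-1/2}-128s^{-2}(\mu_1')^{-3/2}+cas^2.\]
Hence $s^2\leq Ca^{-1/2}(\mu_1')^{-3/4}$ for each $i$, which proves the lemma.
\end{proof}

Suppose that $D\leq D_0$, where $D_0=D_0(n,\kappa)$ is small. Fix $p\in\Omega$ and an orthonormal basis $e_1,\dots,e_n$ of $T_pX$. On $B(p,\rho)$, with $\rho=8D$, we use the almost linear coordinates of Jost-Karcher \cite{JK82},
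\[x_i=\frac{d(\cdot,\exp_p(-\rho e_i))^2-d(\cdot,\exp_p(\rho e_i))^2}{4\rho}.\]
We have $x_i(p)=0$ and $\nabla x_i(p)=e_i$. By Hessian comparison, both squared distances have Hessian $(2+O(D^2))g$, so $|\Hess x_i|\leq CD$. Along geodesics from $p$, the field $\nabla x_i$ is thus parallel up to $O(D^2)$. Also, $d\exp_p$ differs from parallel transport by $O(D^2)$. Hence $x\circ\exp_p$ has differential $I+O(D^2)$. It follows that $x$ is a diffeomorphism onto an open set containing the Euclidean ball $B(0,4D)$, and that $g_{ij}=\delta_{ij}+O(D^2)$ in these coordinates. As $\Omega$ is geodesically convex, its image $\Omega'\subset B(0,2D)$ has diameter at most $(1+CD^2)D$. By the min-max principle, $\mu_j=(1+O(D^2))\mu_j'$.

On $B(p,\rho)$ we have $e^{b_q}=1+O(D)$. By \eqref{bus} and $|\Hess x_i|\leq CD$, each $e^{b_q}$ has Euclidean Hessian at least $\frac12I$ and Euclidean gradient at most $2$ on $B(0,4D)$. So $E=e^{b_\Omega}$ is convex and $2$-Lipschitz there, and
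\[E\Big(\frac{x+y}2\Big)\leq\frac{E(x)+E(y)}2-\frac{|x-y|^2}{16}.\]
Since $\Omega'=\{E<1\}$, Lemma \ref{lem-euc} applies with $a=1/32$. By Lemma \ref{lem-round}, $\Omega$ contains a ball of radius $cD^2$, so $\mu_1'\leq CD^{-4}$. Therefore
\[D^2\mu_1'\leq CD(\mu_1')^{3/4}\leq CD(\mu_2'-\mu_1').\]
Using the Andrews-Clutterbuck bound $\mu_2'-\mu_1'\geq3\pi^2/\operatorname{diam}(\Omega')^2$ from \cite{AC11}, we conclude that
\[\mu_2-\mu_1\geq(1-CD^2)(\mu_2'-\mu_1')-CD^2\mu_1'\geq(1-CD)\frac{3\pi^2}{D^2}.\]
This proves Theorem \ref{thm3} for $D\leq D_0$.

\subsubsection{Large diameter}
Let $D\geq D_0$. By Lemma \ref{lem-round}, $\Omega$ contains two disjoint balls of radius $c$, so $\mu_2\leq\Lambda$ for some $\Lambda=\Lambda(n,\kappa)$. The function $\varrho=d(\cdot,\partial\Omega)=\inf_q(-b_q)$ is superharmonic in $\Omega$, and $|\nabla\varrho|=1$ almost everywhere. Testing $\Delta\varrho\leq0$ with $\psi^2/\varrho$ gives Hardy's inequality
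\[\int\psi^2/\varrho^2\leq4\int|\nabla\psi|^2,\qquad\psi\in H_0^1(\Omega).\]
Let $U=\{\varrho>(8\Lambda)^{-1/2}\}$, and let $v_2$ be a normalized second eigenfunction. By Hardy's inequality, every $\psi$ in the span of $v$ and $v_2$ satisfies $\int_U\psi^2\geq\frac12\int_\Omega\psi^2$.

The set $U$ is convex, because $b_\Omega$ is convex. The gradient estimate of Cheng-Yau \cite{CY75} gives $|\nabla\log v|\leq C$ on $U$, so $\sup_Uv\leq e^{CD}\inf_Uv$. The segment inequality \cite[Theorem 2.11]{CC96} gives the Poincar\'e inequality $\int_U(f-\bar f)^2\leq CD^2e^{CD}\int_U|\nabla f|^2$, where $\bar f$ is the mean of $f$ over $U$. Taking $f=v_2/v$ and using \eqref{gs2}, we get
\[\mu_2-\mu_1\geq\int_Uv^2|\nabla f|^2\geq ce^{-CD}\int_U(v_2-\bar fv)^2\geq\frac c2\,e^{-CD}.\]
Since $D\geq D_0$, this is at least $3\pi^2D^{-2}e^{-C'D}$ for a suitable $C'$. This proves Theorem \ref{thm3}.\qed

\subsection{Proof of Theorem \ref{thm1}}
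After scaling, we have $-\kappa^2\leq K\leq-1$ for some $\kappa$. The deck group is hyperbolic and non-elementary. By Lemma \ref{lem-round}, $B(p,R)\subset\Omega\subset B(p,R+\log2)$, and so $2R\leq D\leq2R+2\log2$. Theorem \ref{thm2} with $j=2$ provides $D_1$ such that $\mu_2-\mu_1\asymp D^{-3}$ for $D\geq D_1$. For $D\leq D_1$, Theorem \ref{thm3} gives $\mu_2-\mu_1\geq cD^{-2}$. Finally, if $D$ is bounded below, then so is $R$ by Lemma \ref{lem-round}, and hence $\mu_2\leq C$. This gives the upper bound in the remaining range.\qed

\section{Log-concavity of the first eigenfunction}
\label{sec-log}
In this section we prove Theorem \ref{thm4}. Let $X$ be the universal cover of a closed manifold with $K\leq-1$, let $\Gamma$ be the deck group, and let $r=d(o,\cdot)$.

\subsection{Symmetric spaces}
If $X$ is symmetric, we argue as for balls in $\mathbb H^n$; see \cite{NSW22}. The first eigenfunction of a ball is radial and decreasing, and the mean curvature $H(r)$ of geodesic spheres satisfies $H'<0$. The function $u=-\log v$ solves $u''+Hu'=u'^2+\mu_1$, with $u''(0)=\mu_1/n>0$ and $u'>0$ for $r>0$. At a first zero of $u''$ we would have $u'''=-H'u'>0$, which is impossible. So $u$ is an increasing convex function of the convex function $r$. Thus $v$ is log-concave for every ball.

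\subsection{Rigidity}
Conversely, suppose that there are horo-convex domains with diameters tending to infinity whose first eigenfunctions $v_i$ are log-concave. By Lemma \ref{lem-round}, after translation by elements of $\Gamma$, they contain balls about $o$ with radii tending to infinity. Their first eigenvalues therefore tend to $\mu_0$, and $\mu_0\geq(n-1)^2/4>0$. By the gradient estimate \cite{CY75} and interior regularity, a subsequence of $-\log(v_i/v_i(o))$ converges in $C^2_{loc}$ to a convex function $u$ on $X$ with
\be\label{entire}
\Delta u=|\nabla u|^2+\mu_0,\qquad|\nabla u|\leq C.
\ee

Let $s=\sup_{X\setminus\{o\}}\partial_ru$. For each $i$ we have $\partial_ru>s-1/i$ on a nonempty open subset of some sphere about $o$. By convexity, the same holds on the truncated cone formed by the outward rays from that subset. Since $\exp_o^{-1}$ is $1$-Lipschitz, this cone contains arbitrarily large balls. So there is $\ga_i\in\Gamma$ with $r(\ga_io)>i$ and
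\[s-1/i<\langle\nabla u,\nabla r\rangle\leq s\qquad\text{on }B(\ga_io,i).\]
Along a subsequence, $u\circ\ga_i-u(\ga_io)$ converges in $C^2_{loc}$ to a solution $u_\infty$ of \eqref{entire}, and $r\circ\ga_i-r(\ga_io)$ converges in $C^1_{loc}$ to a Busemann function $b$. These limits satisfy $\langle\nabla u_\infty,\nabla b\rangle\equiv s$.

The Lipschitz function $u_\infty-sb$ is thus constant along each gradient line of $b$. Since $K\leq-1$, the distance between any two such lines, parametrized by $b$, tends to zero as $b\to-\infty$. Hence $u_\infty-sb$ is constant on $X$, and \eqref{entire} becomes $s\Delta b=s^2+\mu_0$. In particular $s\neq0$, and $\Delta b$ is constant.

Every orbit of $\Gamma$ in the sphere at infinity is dense. So, up to additive constants, every Busemann function is a locally uniform limit of translates of $b$, and it has the same constant Laplacian. In other words, $X/\Gamma$ is asymptotically harmonic. A closed, negatively curved, asymptotically harmonic manifold is locally symmetric. For $n=2$ this follows from the Riccati equation, and in general it is a theorem of Foulon-Labourie, Benoist-Foulon-Labourie and Besson-Courtois-Gallot \cite{FL92,BFL92,BCG95}. Since $K<0$, the rank is one. This proves Theorem \ref{thm4}.\qed

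\end{document}
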